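# Weak approximation of arbitrary order for the stochastic heat equation with multiplicative space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard finite element and finite difference schemes, with mesh size $h$ and time step $\tau=\lambda h^2$, for the nonlinear stochastic heat equation with multiplicative space-time white noise. The best known weak rates are just below $h\sim\tau^{1/2}$. We prove that the weak error has an asymptotic expansion to all orders in $h$ and $\log h$, for a class of smooth path-dependent observables. An explicit extrapolation therefore achieves any prescribed weak order, and expectations can be computed to accuracy $\varepsilon$ at cost $O(\varepsilon^{-2-\delta})$ for every $\delta>0$. The Crank–Nicolson finite difference scheme has weak order two in $h$, up to logarithms, without extrapolation. For nondegenerate noise, the expansion for point values holds in total variation.

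## 1. Introduction

Let $\dot W$ be space-time white noise, and let $u$ be the mild Itô solution of

$$\partial_tu=\partial_x^2u+f(u)+\sigma(u)\dot W\ \text{ on }[0,T]\times(0,1),\qquad u(t,0)=u(t,1)=0,\qquad u(0)=u_0. \tag{1}$$

We ask how fast expectations of functionals of $u$ can be approximated.

### 1.1 Previous results

Standard schemes have strong error of order $h^{1/2}+\tau^{1/4}$ [Gy, W]. Davie and Gaines [DG] proved that this is optimal: for $\sigma(u)=u$ on the circle, no method using $n$ linear functionals of the noise has strong error below $cn^{-1/6}$. Faster schemes exist for additive noise [DGK, AGK], but this lower bound excludes them for general multiplicative noise.

The known weak rates for (1) are twice the strong rates, with an arbitrarily small loss.

- Debussche [D] obtained $\tau^{1/2-}$ for essentially affine $\sigma$. Bréhier and Debussche [BD] and Hefter, Jentzen and Kurniawan [HJK] extended this to nonlinear $\sigma$.
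- Conus, Jentzen and Kurniawan [CJK] treated spectral discretizations. Andersson and Larsson [AL] obtained $h^{1-}$ for semidiscrete finite elements and essentially affine $\sigma$.
- Andersson, Lang, Petersson and Schroer [ALPS], whose work is our starting point, obtained $h^{1-}+\tau^{1/2-}$ for fully discrete finite elements, linear equations and quadratic path-dependent functionals.

Recent results for trace-class multiplicative noise include [CHLW, ZZC]. With the rates above, root mean square accuracy $\varepsilon$ costs about $\varepsilon^{-5}$ by Monte Carlo and $\varepsilon^{-4}$ by multilevel Monte Carlo [Gi].

For stochastic ordinary differential equations, the expansions of Talay and Tubaro [TT] and Bally and Talay [BT] give arbitrary weak order by extrapolation. The closest SPDE result we know is a one-term expansion for wave equations with trace-class noise [CJLS]. Convergence of densities for (1) with additive noise is studied in [CCHS]. For multiplicative white noise we know of no earlier expansion, and of no scheme proved to beat weak order $h\sim\tau^{1/2}$.

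### 1.2 Setting

Call a function *tame* if it is smooth and all its derivatives grow at most polynomially. We assume that $f$ and $\sigma$ are tame and Lipschitz, and that $u_0$ extends to a smooth, odd, $2$-periodic function.

Fix $\lambda>0$ and an integer $N_0\ge2$ with $T\in\lambda N_0^{-2}\mathbb N$. Times in $\lambda N_0^{-2}\mathbb Z$ and positions in $N_0^{-1}\mathbb Z$ are called *coarse*. For $N\in N_0\mathbb N$ put $h=1/N$ and $\tau=\lambda h^2$.

A probability measure $q$ on $[0,1]$ defines a quadrature rule
$$\int F\,dq_h=h\sum_{j=0}^{N-1}\int F((j+\alpha)h)\,q(d\alpha).$$
Let $\xi_0,\xi_1,\dots$ be independent Gaussian white noises on $[0,1]$ with intensity $\tau q_h$, and fix $\vartheta\in[0,1]$. Let $U^0$ be the nodal interpolant of $u_0$. Define $U^{n+1}$ by

$$\int(U^{n+1}-U^n)\phi\,dq_h+\tau\int\partial_x\big(\vartheta U^{n+1}+(1-\vartheta)U^n\big)\partial_x\phi\,dx
=\tau\int f(U^n)\phi\,dq_h+\int\sigma(U^n)\phi\,d\xi_n \tag{2}$$

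for all $\phi$. Here $U^n$ and $\phi$ are continuous, piecewise linear on the mesh, and zero at $0$ and $1$. We consider two cases.

- **Finite elements:** $q$ is Lebesgue measure. For $\vartheta=1$ this is the Galerkin semi-implicit Euler method used in [ALPS].
- **Finite differences:** $q=\frac12(\delta_0+\delta_1)$. With the second difference $\Delta$ and independent standard Gaussians $\zeta^n_j$, the scheme reads
$$U_j^{n+1}=U_j^n+\lambda\Delta\big(\vartheta U^{n+1}+(1-\vartheta)U^n\big)_j+\tau f(U_j^n)+\sqrt{\tau/h}\,\sigma(U_j^n)\zeta_j^n .$$

Put $\gamma=1/6$ in the first case and $\gamma=0$ in the second. We assume the stability condition

$$2\lambda(1-2\vartheta)<1-4\gamma, \tag{3}$$

which always holds if $\vartheta\ge1/2$.

The observables are

$$\Phi(u)=\varphi(\ell_1,\dots,\ell_I),\qquad \ell_i=\int\psi_i(t,x,u(t,x))\,\rho_i(dt,dx), \tag{4}$$

with $\varphi$ and $\psi_i$ tame. Each $\rho_i$ is a product of a measure in time and a measure in space. Each of these is either Lebesgue measure on an interval with coarse endpoints or a Dirac mass at a coarse point. Spatial Dirac masses lie in $(0,1)$. Examples include functions of point values and the functional $\int_0^T\|u(t)\|_{L^2}^2dt+\|u(T)\|_{L^2}^2$.

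The discrete observable $\Phi_N$ is obtained by replacing $u$ by $U$, $dt$ by the left Riemann sum, and $dx$ by the rule $q$ on each cell.

### 1.3 New results

**Theorem 1 (expansion to all orders).** For both schemes there are polynomials $p_k$ of degree at most $2k$ such that, for every $P\ge1$,
$$\mathbb E\Phi_N=\mathbb E\Phi(u)+\sum_{k=1}^{P-1}h^kp_k(\log h)+O\big(h^P|\log h|^{2P}\big).$$

The case $P=1$ already gives twice the strong rate for fully discrete finite elements with nonlinear $\sigma$. Finite elements were left for future work in [BD].

**Corollary 2 (arbitrary weak order).** Define weights $c_i$ by
$$\sum_{i=0}^{P^2-1}c_iX^i=\prod_{k=1}^{P-1}\Big(\frac{2^kX-1}{2^k-1}\Big)^{2k+1}.$$
Then
$$\sum_ic_i\,\mathbb E\Phi_{2^iN}=\mathbb E\Phi(u)+O\big(h^P|\log h|^{2P}\big).$$
Consequently, for every $\delta>0$, one can estimate $\mathbb E\Phi(u)$ with root mean square error $\varepsilon$ using $O(\varepsilon^{-2-\delta})$ arithmetic operations, function evaluations and Gaussian samples.

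**Theorem 3 (Crank–Nicolson).** For finite differences with $\vartheta=1/2$ we have $p_1=0$, so that
$$\mathbb E\Phi_N-\mathbb E\Phi(u)=O(h^2|\log h|^4).$$
For finite differences with any other admissible $\vartheta$, there is an example with $p_1\ne0$.

Thus, up to logarithms, the weak order of this scheme is at least four times the strong order.

**Theorem 4 (total variation).** Suppose that $\inf|\sigma|>0$. Let $X=(u(T,y_i))_{i\le I}$ for distinct coarse points $y_i\in(0,1)$, and let $X_N$ be its discretization. Then Theorem 1, Corollary 2 and the first assertion of Theorem 3 hold for $\Phi(u)=\varphi(X)$ with any bounded Borel function $\varphi$. The coefficients of each $p_k$ and the constants in the remainders are $O(\|\varphi\|_\infty)$.

These results concern one space dimension, uniform meshes and a fixed ratio $\tau/h^2$. We do not claim that the degree bound $2k$ is optimal, and we do not track how the constants depend on $P$.

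### 1.4 Method

We use no Kolmogorov equation. Instead we cut the discrete heat kernel at an intermediate scale $H\approx h^{1/7}$. The short-range part is small, so a finite Taylor expansion in it is accurate to any prescribed power of $h$. The Taylor coefficients are lattice sums over finite graphs, tested against functions that are smooth at scale $H$. We expand these sums by induction. A final argument removes the dependence on $H$.

Expansions in powers and logarithms of a lattice spacing were predicted in field theory by Symanzik [Sy]. Our induction follows the idea of Epstein and Glaser [EG] of extending distributions across a point. Its key step is akin to the singular asymptotics lemma of Brüning and Seeley [BS].

## 2. The scheme as a Volterra equation

### 2.1 The lattice heat kernel

Put
$$d(k)=4\sin^2(k/2),\qquad M=1+(\vartheta\lambda-\gamma)d,\qquad r=1-\lambda d/M.$$
Then $M>0$, and (3) gives $|r(k)|<1$ for $0<|k|\le\pi$. Near zero, $r(k)=e^{-\lambda k^2B(k)}$ with $B$ smooth, even and $B(0)=1$. For $c,n,j\in\mathbb Z$ and any $h>0$, define
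$$G^c(n,j)=\frac{1_{n\ge1}}{2\pi}\int_{-\pi}^{\pi}\frac{r(k)^{n-1}}{M(k)}e^{\mathrm ik(j+c)}dk,\qquad G_h^c(n\lambda h^2,jh)=h^{-1}G^c(n,j).$$

**Lemma 5.** There are functions
$$\Gamma_i^c(t,x)=1_{t>0}\,t^{-(1+i)/2}\,\Pi_i^c(x/\sqrt t)\,e^{-x^2/4t},$$
with polynomials $\Pi_i^c$, such that for all integers $R,m\ge0$ and all grid points with $t>0$,

$$\Big|G_h^c(t,x)-\sum_{i<R}h^i\Gamma_i^c(t,x)\Big|\le Ch^Rt^{-(1+R)/2}(1+|x|/\sqrt t)^{-m}. \tag{5}$$

The function $\Gamma_0^c$ is the heat kernel, and $\Gamma_i^0=0$ for odd $i$.

*Proof.* Insert an even smooth cutoff that equals one near $k=0$ and is supported where $B\ge1/2$. By integration by parts, the complementary part of $G^c$ is $O(n^m\varrho^n(1+|j|)^{-m})$ with $\varrho<1$. This is absorbed in (5).

In the remaining part substitute $k=\epsilon\kappa$, where $\epsilon=h/\sqrt t\le\lambda^{-1/2}$. Its contribution to $G_h^c$ is
$$\frac1{2\pi\sqrt t}\int_{\mathbb R}a(\epsilon\kappa)\,e^{-\kappa^2B(\epsilon\kappa)}\,e^{\mathrm i\kappa x/\sqrt t}\,d\kappa,$$
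with $a\in C_c^\infty$ and $a(0)=1$. Every derivative of $a(\epsilon\kappa)e^{-\kappa^2B(\epsilon\kappa)}$ in $(\epsilon,\kappa)$ is bounded by a polynomial in $\kappa$ times $e^{-\kappa^2/2}$. Taylor's formula in $\epsilon$ therefore holds in the Schwartz space, with coefficients equal to polynomials times $e^{-\kappa^2}$. Taking Fourier transforms gives (5). If $c=0$, then $a$ is even and the odd coefficients vanish. ∎

Write $\|(t,x)\|=|t|^{1/2}+|x|$. The function $\Gamma_i^c$ is smooth away from the origin and parabolically homogeneous of degree $-1-i$. For large $m$, the right side of (5) is at most $Ch^R\|(t,x)\|^{-1-R}$, with additional decay in $x$ when $t\le T$.

### 2.2 Volterra form

Let $Z=[0,T]\times[0,1]\times[0,1]$, with points $z=(t,x,\alpha)$. We call $\alpha$ the *label*. We never differentiate in labels, and $C^m$ norms are taken uniformly in them. Put $\|z-z'\|=\|(t-t',x-x')\|$.

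On the grid $Z_h=\{z:t\in\tau\mathbb Z,\ x\in h\mathbb Z,\ x<1\}$, set $U(z)=U^{t/\tau}(x+\alpha h)$. Discretize measures by the rules
$$1_{[s,s')}dt\mapsto\tau\!\!\sum_{s\le n\tau<s'}\!\!\delta_{n\tau},\qquad 1_{[y,y')}dx\mapsto h\!\!\sum_{y\le jh<y'}\!\!\delta_{jh}\otimes q,\qquad \delta_y\mapsto\delta_y\otimes\delta_0,$$
and keep temporal Dirac masses unchanged. This turns $\rho_i$ into a measure $\rho_{i,h}$ on $Z_h$, and Lebesgue measure on $[0,T)\times[0,1)$ into a measure $\nu_h$.

For a field $V$, a number $\eta$ and measures $\rho_i$ on $Z$, put

$$\ell_i(V)=\int\psi_i(t,x+\alpha\eta,V(z))\,\rho_i(dz). \tag{6}$$

Then $\Phi_N=\varphi(\ell(U))$, with $\eta=h$ and $\rho_i=\rho_{i,h}$.

For a measure $\nu$ and a white noise $\xi$ of intensity $\nu$, write
$$\mathcal N(V)=f(V)\nu+\sigma(V)\xi,\qquad K\mu(z)=\int K(z,z')\,\mu(dz').$$
The mass and stiffness matrices in (2) are $h(1+\gamma\Delta)$ and $-h^{-1}\Delta$. Duhamel's formula and the method of images give, with $\nu=\nu_h$,

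$$U=g_h+K_h\mathcal N(U). \tag{7}$$

Here, writing $\alpha_0=1-\alpha$ and $\alpha_1=\alpha$,

$$K_h(z,z')=\sum_{\iota,\iota'\in\{0,1\}}\alpha_\iota\alpha'_{\iota'}\sum_{l\in\mathbb Z}\sum_\pm\pm\,G_h^{\iota\mp\iota'}(t-t',\,x\mp x'+2l). \tag{8}$$

If $u_0=\sum_l\hat u_l\sin\pi lx$, then
$$g_h(z)=\sum_{l\ge1}\hat u_l\,r(\pi lh)^{t/\tau}\big[\alpha_0\sin\pi lx+\alpha_1\sin\pi l(x+h)\big].$$
Since $\hat u_l$ decays rapidly, we may discard the terms with $l>c/h$, for a small $c>0$. In the others, $r(\pi lh)^{t/\tau}=\exp(-t\pi^2l^2B(\pi lh))$. Taylor's formula in $h$ then gives smooth functions $g^{(i)}$ on $Z$ such that

$$g_h=\sum_{i<R}h^ig^{(i)}+O(h^R)\quad\text{on }Z_h. \tag{9}$$

The function $g^{(0)}$ is the heat flow of $u_0$.

### 2.3 Moment estimates

Let $h_*>0$, let $q$ be any probability measure, and let $\nu$ be a convex combination of measures $\nu_h$ with $h\le h_*$. Fields are defined on $Z$, or on a grid carrying $\nu$. A field $V$ is *adapted* if $V(z)$ depends only on the noise at times strictly before $t$. Put
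$$\|V\|_p=\sup_z\|V(z)\|_{L^p(\Omega)},\qquad |K|_2=\sup_z\|K(z,\cdot)\|_{L^2(\nu)}.$$

All kernels are deterministic and vanish for $t'\ge t$. A kernel is *standard* if
$$|K(z,z')|\le C(\|z-z'\|+h_*)^{-1}.$$
Since $|x\mp x'+2l|\ge|x-x'|$ for $x,x'\in[0,1]$, Lemma 5 shows that $K_h$ is standard when $h_*/4\le h\le h_*$. For a standard kernel, summing first in space and then in time gives

$$\int_{0<t-t'\le\delta}K(z,z')^2\,\nu(dz')\le C(\sqrt\delta+h_*). \tag{10}$$

**Lemma 6.** Let $2\le p<\infty$. The following hold for all sufficiently small $h_*$, uniformly in $\nu$ and $q$. In (a) and (b) the fields are adapted and may take values in a Hilbert space.

(a) $\|K(V_1\nu+V_2\xi)\|_p\le C|K|_2(\|V_1\|_p+\|V_2\|_p)$.

(b) Let $K$ be standard. If $V=F+K(V_1\nu+V_2\xi)$, with $|V_1|+|V_2|\le C|V|$ and $\|V\|_p<\infty$, then $\|V\|_p\le C\|F\|_p$.

(c) Let $V=g+K\mathcal N(V)$, where $g$ is deterministic, $K$ is standard, and both depend smoothly on finitely many parameters. Suppose that, at a given parameter value and for some $\Lambda>0$,
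$$\sup|\partial^\beta g|+|\partial^\beta K|_2\le C_\beta\Lambda^{|\beta|}\quad\text{for all }\beta.$$
Then $\|\partial^\beta V\|_p\le C\Lambda^{|\beta|}$ at that value. The constant and the threshold for $h_*$ may depend on $\beta$.

*Proof.* (a) The measure $\nu$ lives on finitely many time slices, and the stochastic integral over each slice is conditionally Gaussian. Apply the Burkholder and Minkowski inequalities. For the drift term use Cauchy–Schwarz.

(b) Apply (a) to the kernel $e^{-\kappa(t-t')}K$ and the fields $e^{-\kappa t}V_i$. By (10), the squared norm of this kernel is at most $C(\kappa^{-1/2}+h_*)$. For large $\kappa$ and small $h_*$, the integral term can be absorbed into the left side.

(c) For $\beta=0$, apply (b) with $F=g+K\mathcal N(0)$. For $\beta\ne0$,
$$\partial^\beta V=F+K\big(f'(V)\partial^\beta V\,\nu+\sigma'(V)\partial^\beta V\,\xi\big).$$
Here $F$ consists of $\partial^\beta g$ and of terms
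$$\partial^{\beta_0}K\Big(\prod_{i=1}^k\partial^{\beta_i}V\cdot\big(f^{(k)}(V)\nu+\sigma^{(k)}(V)\xi\big)\Big),$$
where $\beta_0+\dots+\beta_k=\beta$ and $\beta_i\neq\beta$ for $i\ge1$. Induction, Hölder's inequality, (a) and (b) give the claim. All norms are finite a priori, because the equation is an explicit recursion with finitely many steps. ∎

**Lemma 7.** $\mathbb E\Phi_N\to\mathbb E\Phi(u)$, and $\sup_N\mathbb E\Phi_N^2<\infty$.

*Proof.* Choose a map $\kappa_h$ from space-time to $Z_h$ that rounds $t$ and $x$ down to the grid and assigns labels so that Lebesgue measure is mapped to $\nu_h$. Let $\xi$ be the image of $\dot W$ under this map. Then $U\circ\kappa_h$ solves the mild form of (1), with initial term $g_h\circ\kappa_h$ and kernel $K_h(\kappa_h\cdot,\kappa_h\cdot)$.

This kernel is bounded by $C\|z-z'\|^{-1}$, which is square integrable. By Lemma 5 it converges to the Dirichlet heat kernel uniformly on $\{\|z-z'\|\ge\delta\}$, for every $\delta>0$. It therefore converges in $L^2(dz')$, uniformly in $z$. By (9) and the weighted norm argument of Lemma 6(b), $\|U\circ\kappa_h-u\|_p\to0$ for every $p$. The claims follow from Lemma 6(c) and the $L^p$-continuity of $u$. ∎

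## 3. Asymptotics of lattice sums

This section is deterministic. Here $z=(\mathbf n,\mathbf j)\in\mathbb Z^a\times\mathbb Z^b$ and $\delta_\epsilon z=(\epsilon^2\mathbf n,\epsilon\mathbf j)$. We consider two kinds of factors, built from integer linear forms $l$ and $l'$.

- A *kernel factor* is a function $G^c(l(\mathbf n),l'(\mathbf j))$.
- A *step factor* is a function of the sign of $l(\mathbf n)$, or of the sign of $l'(\mathbf j)$. Signs take values in $\{-1,0,1\}$.

A factor is *singular* at a point of $\mathbb R^{a+b}$ if all its forms vanish there. The *ranks* of a finite family of factors are the dimensions of the spans of its time forms and of its space forms. The family is *subcritical* if every subfamily with ranks $(a',b')$ contains at most $2\min(a',b')$ kernel factors.

Let $W$ be the product of the family and $E$ the number of its kernel factors. Put
$$T_\epsilon\phi=\epsilon^{2a+b-E}\sum_zW(z)\,\phi(\delta_\epsilon z).$$
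We say that $T_\epsilon$ has *type $J$* on an open set $O$ if there are linear functionals $T_{kj}$ such that

$$\Big|T_\epsilon\phi-\sum_{0\le k<D}\ \sum_{0\le j\le\min(2k,J)}\epsilon^k(\log\epsilon)^j\,T_{kj}\phi\Big|\le C\epsilon^{D-1/2}\|\phi\|_{C^D} \tag{11}$$

for every $D\ge0$, all $\epsilon\in(0,1]$ and all smooth $\phi$ supported in a compact subset of $O$. The constant may depend on $D$ and on that subset.

The functionals $T_{kj}$ are unique, so a partition of unity shows that having type $J$ is a local property. Evaluating (11) at finitely many fixed values of $\epsilon$ shows that $|T_{kj}\phi|\le C\|\phi\|_{C^D}$ for $k<D$.

**Lemma 8.** For a subcritical family with ranks $(a',b')$, the functional $T_\epsilon$ has type $a'+b'$ on $\mathbb R^{a+b}$.

*Proof.* We use induction on $J=a'+b'$.

*Step 1: unused variables.* After unimodular changes of coordinates in $\mathbb Z^a$ and in $\mathbb Z^b$, the forms involve only $a'$ time variables and $b'$ space variables. By the Euler–Maclaurin formula, the Riemann sum of $\phi$ over the other variables equals the corresponding integral, up to a uniform error $O(\epsilon^D\|\phi\|_{C^D})$. This error is controlled by the case $D=0$ of (11) in the remaining variables. We may therefore assume that $(a,b)=(a',b')$. This also settles the case $J=0$.

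*Step 2: away from the origin.* Let $z^0\ne0$. The factors singular at $z^0$ form a subcritical family of total rank less than $J$. By induction, its functional has type $J-1$.

Now add the other factors. A nonsingular step factor is constant near $z^0$. By Lemma 5, a nonsingular kernel factor multiplied by $\epsilon^{-1}$ equals $\sum_{i<R}\epsilon^iF_i(\delta_\epsilon z)+O(\epsilon^R)$ for $\delta_\epsilon z$ near $z^0$, with smooth $F_i$. Absorb the $F_i$ into the test function. For large $R$ the remainder is negligible, since all factors are bounded and the number of lattice points is polynomial in $1/\epsilon$. Thus $T_\epsilon$ has type $J-1$ on $\mathbb R^{a+b}\setminus\{0\}$.

*Step 3: the origin.* Put $\omega=2a+b-E$. Subcriticality gives
$$\omega\ge\max(a,b)\ge J/2.$$
Take $\chi\in C_c^\infty$ equal to one near zero. It suffices to expand $T_\epsilon(\chi\phi)$. The function $\dot\chi=-\frac d{ds}\chi\circ\delta_s|_{s=1}$ is supported away from zero, and
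$$\chi=\chi\circ\delta_{1/\epsilon}+\int_\epsilon^1\dot\chi\circ\delta_{1/s}\,\frac{ds}s.$$
Hence

$$T_\epsilon(\chi\phi)=\epsilon^\omega\sum_zW(z)\chi(z)\phi(\delta_\epsilon z)+\int_\epsilon^1s^\omega\,T_{\epsilon/s}(\dot\chi\cdot\phi\circ\delta_s)\,\frac{ds}s. \tag{12}$$

Normalize $\|\phi\|_{C^D}\le1$. Split $\phi$ into its Taylor polynomial of degree less than $D$ and a remainder $\phi_D$.

For the remainder, $\|\dot\chi\cdot\phi_D\circ\delta_s\|_{C^D}\le Cs^D$, and the first term of (12) is $O(\epsilon^D)$. Insert (11) for $T_{\epsilon/s}$ in the integral. The error contributes at most
$$C\int_\epsilon^1s^{\omega+D}(\epsilon/s)^{D-1/2}\frac{ds}s\le C\epsilon^{D-1/2}.$$
The term with indices $(k,j)$ contributes
$$\epsilon^k\int_\epsilon^1s^{\omega-k}(\log\epsilon-\log s)^j\,T_{kj}(\dot\chi\cdot\phi_D\circ\delta_s)\,\frac{ds}s.$$
Extending this integral to $(0,1]$ costs $O(\epsilon^D)$. The result is $\epsilon^k$ times a polynomial in $\log\epsilon$ of degree at most $j$.

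Next let $\phi$ be a monomial, with $\phi\circ\delta_s=s^\beta\phi$. The substitution $s\mapsto\epsilon/s$ turns (12) into

$$T_\epsilon(\chi\phi)=\epsilon^{\omega+\beta}\Big(\text{const}+\int_\epsilon^1s^{-\omega-\beta}\,T_s(\dot\chi\phi)\,\frac{ds}s\Big). \tag{13}$$

Insert (11) for $T_s$, at an order greater than both $D$ and $\omega+\beta$. The error gives a multiple of $\epsilon^{\omega+\beta}$ plus $O(\epsilon^D)$. The term $s^k(\log s)^j$ gives a multiple of $\epsilon^{\omega+\beta}$, plus $\epsilon^k$ times a polynomial in $\log\epsilon$. This polynomial has degree $j$ unless $k=\omega+\beta$. In that case its degree is
$$j+1\le J\le2\omega\le2k.$$
So $T_\epsilon$ has type $J$. ∎

## 4. Proof of Theorem 1 and Corollary 2

### 4.1 Reduction to dyadic windows

Let $\mathcal P_D$ be the span of the functions $h^k(\log h)^j$ with $0\le k\le D$ and $0\le j\le2k$. This space is invariant under dilations of $h$. Put $h_i=2^{-i}/N_0$, and let the *window* $\mathcal W_i$ be the set of admissible mesh sizes in $[h_i/4,h_i]$.

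**Lemma 9.** Let $e$ be a bounded function of the mesh size. Suppose that for every $P$ there are $D$ and $C$ such that, for all large $i$, some $Q_i\in\mathcal P_D$ satisfies

$$|e(h)-Q_i(h)|\le Ch_i^P\qquad(h\in\mathcal W_i). \tag{14}$$

Then there are polynomials $p_k$ of degree at most $2k$ such that, for every $P$,
$$e(h)=\sum_{0\le k<P}h^kp_k(\log h)+O(h^P|\log h|^{2P}).$$
The bounds depend only on $\sup|e|$ and on the constants and thresholds in the hypothesis.

*Proof.* No nonzero element of $\mathcal P_D$ vanishes at $1/s$ for all dyadic $s\in[2,4]$. Since $\mathcal P_D$ is finite-dimensional, finitely many of these points already define a norm on it. For large $i$, the corresponding points $h_i/s$ lie in $\mathcal W_i\cap\mathcal W_{i+1}$. So $(Q_{i+1}-Q_i)(h_i\,\cdot)$ has coefficients $O(h_i^P)$.

It follows that the coefficient of $h^k(\log h)^j$ in $Q_{i+1}-Q_i$ is $O(i^{2D}h_i^{P-k})$. For $k<P$, the coefficients of $Q_i$ therefore converge at this rate. For $k\ge P$, they are $O(i^{2D+1}h_i^{P-k})$. Hence
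$$e(h)=\sum_{k<P}h^kp_k(\log h)+O(h^{P-1/2}).$$
By uniqueness of asymptotic expansions, $p_k$ does not depend on $P$. Applying the last formula with $P+1$ gives the stated remainder. ∎

By Lemmas 7 and 9, it suffices to prove (14) for $e(h)=\mathbb E\Phi_N$.

We may assume that $q$ has finite support, provided all constants are uniform in $q$. Indeed, (7) makes sense for any $q$, with $\gamma$ kept fixed. For fixed $N$, its nodal values form a Markov chain with Gaussian transitions. If $q$ converges weakly, then the transition means and covariances converge locally uniformly, and so does $\Phi_N$ as a function of the nodal values. All moments stay bounded. Thus $\mathbb E\Phi_N$ is continuous in $q$. The distance to $\mathcal P_D$ on the finite set $\mathcal W_i$ is then continuous in $q$ as well, so (14) passes to Lebesgue measure.

For the rest of this section, all integrals against $\nu$, $\xi$ and $\rho_i$ are therefore finite sums. Fix $P$ and a window, with largest element $h_*$. Set
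$$H=h_*^{1/7},\qquad R=2P.$$
All estimates are for sufficiently small $h_*$, and are uniform in $q$ and in $h$ in the window.

### 4.2 Splitting the kernel

Take a smooth $\chi$ with $\chi=1$ on $\{\|\cdot\|\le1\}$ and support in $\{\|\cdot\|\le2\}$. Put $\chi_H(t,x)=\chi(t/H^2,x/H)$. Define two kernels by substitutions in (8):

- $S_h$ is obtained by replacing $G_h^c$ by $\chi_HG_h^c$.
- $L_\eta$, for $0\le\eta\le h_*$, is obtained by replacing $G_h^c$ by $(1-\chi_H)\sum_{i<R}\eta^i\Gamma_i^c$.

Also put $\tilde g_\eta=\sum_{i<R}\eta^ig^{(i)}$.

The kernel $S_h$ is standard, and $|S_h|_2\le CH^{1/2}$ by (10). The kernel $L_\eta$ is smooth on all of $Z\times Z$. By homogeneity, its derivatives in $(\eta,t,x,t',x')$ satisfy

$$|\partial^\beta L_\eta(z,z')|\le CH^{-2|\beta|}\,1_{t'<t}\,(\|z-z'\|+H)^{-1}. \tag{15}$$

By (5), on the grid,
$$|K_h-L_h-S_h|\le Ch^RH^{-1-R}\le Ch_*^P.$$
By (9), also $|g_h-\tilde g_h|\le Ch_*^P$.

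For $\theta\in[0,1]$, let $U_\theta$ solve
$$U_\theta=\tilde g_h+(L_h+\theta S_h)\mathcal N(U_\theta),$$
and put $e_h(\theta)=\mathbb E\varphi(\ell(U_\theta))$. Apply Lemma 6(c), with $\Lambda=h_*^P$, along the segment from $(g_h,K_h)$ to $(\tilde g_h,L_h+S_h)$. This gives $\mathbb E\Phi_N=e_h(1)+O(h_*^P)$. Applied to the parameter $\theta$, with $\Lambda=H^{1/2}$, the same lemma gives $|e_h^{(m)}(\theta)|\le CH^{m/2}$. Therefore

$$\mathbb E\Phi_N=\sum_{m<14P}\frac{e_h^{(m)}(0)}{m!}+O(h_*^P). \tag{16}$$

### 4.3 The smooth system

We consider *data* consisting of $\eta\in[0,h_*]$ and, for some $s\in[0,1]$, the measures
$$\nu=(1-s)\nu_{h_*}+s\nu_h,\qquad \rho_i=(1-s)\rho_{i,h_*}+s\rho_{i,h}.$$
The *true data* are $\eta=h$ and $s=1$. For a finitely supported signed measure $\mu$, define $w^\mu$ on all of $Z$ by

$$w^\mu=\tilde g_\eta+L_\eta\big(\mathcal N(w^\mu)+\mu\big). \tag{17}$$

Put $w=w^0$. For $y_1,\dots,y_n\in Z$, define the *response field*
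$$w(z;y_1,\dots,y_n)=\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\,w^{\epsilon_1\delta_{y_1}+\dots+\epsilon_n\delta_{y_n}}(z)\Big|_{\epsilon=0}.$$

An *expression* is a formula built as follows. Multiply finitely many factors of the forms
$$w(z;y_1,\dots,y_n),\qquad F(\eta,z,w(z)),\qquad F(\ell_1(w),\dots,\ell_I(w)),$$
where each $F$ is tame and the arguments are variables in $Z$, with repetitions allowed. Integrate some of the variables against measures $\rho_i$. Finally, take finite linear combinations. The formula is fixed, while its value depends on the data.

The *weight* of a product is the sum of the orders $n$ of its response fields. The weight of an expression is the largest weight of its products.

**Lemma 10.** Let $A$ be an expression of weight $\mathsf w$.

(i) Its derivatives in $\eta$ and in the free variables satisfy $\|\partial^\beta A\|_p\le CH^{-2(\mathsf w+|\beta|)}$.

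(ii) Its partial derivatives with respect to the masses $\xi(\{y\})$, $\nu(\{y\})$ and $\rho_i(\{y\})$ are expressions of weight at most $\mathsf w+1$, with the additional free variable $y$.

*Proof.* (i) Apply Lemma 6(c) to (17), with parameters $(\eta,\epsilon_i,y_i)$, at $\epsilon=0$. The source term is $\tilde g_\eta+\sum_i\epsilon_iL_\eta(\cdot,y_i)$, so (15) allows $\Lambda=H^{-2}$. Derivatives in $z$ fall only on $\tilde g_\eta$ and $L_\eta$ in (17). They are controlled by (15) and Lemma 6(a). This proves the bound for $w$ and for response fields. The chain rule and Hölder's inequality give the general case.

(ii) By causality, $w^\mu(y)$ does not depend on $\xi(\{y\})$. Increasing $\xi(\{y\})$ by $\epsilon$ therefore has the same effect as adding $\epsilon\sigma(w^\mu(y))\delta_y$ to $\mu$. Hence
$$\frac{\partial w^\mu(z)}{\partial\xi(\{y\})}=\sigma(w^\mu(y))\,\partial_\epsilon w^{\mu+\epsilon\delta_y}(z)\big|_{\epsilon=0}.$$
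The same identity holds for $\nu(\{y\})$, with $f$ in place of $\sigma$. Differentiating in $\mu$ proves the claim for response fields, and the chain rule proves it for expressions.

A derivative in $\rho_i(\{y\})$ acts on one integral against $\rho_i$, possibly the one inside $\ell_i$. It replaces that integral by evaluation at $y$. ∎

### 4.4 The Taylor coefficients are diagrams

A *diagram* is a finite directed acyclic multigraph in which each vertex $v$ carries a measure $m_{v,h}\in\{\nu_h,\rho_{1,h},\dots,\rho_{I,h}\}$. We require that each vertex has at most two outgoing edges, and that a vertex with an outgoing edge carries $\nu_h$. A diagram acts on functions by

$$\mathcal G_h(F)=\int F(z_1,\dots,z_n)\prod_{v\to v'}S_h(z_{v'},z_v)\prod_vm_{v,h}(dz_v). \tag{18}$$

The empty diagram is allowed.

**Lemma 11.** Each $e_h^{(m)}(0)$ is a finite sum of terms $\mathcal G_h(\mathbb EA)$, where $A$ is an expression evaluated at the true data. The list of diagrams and expressions does not depend on $h$, $h_*$ or $q$.

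*Proof.* Write $U_\theta=w_\theta+V_\theta$, where
$$V_\theta=\theta S_h\mathcal N(w_\theta+V_\theta).$$
Put
$$\mu_\theta=\mathcal N(w_\theta+V_\theta)-\mathcal N(w_\theta).$$
Then $w_\theta$ solves (17) with $\mu=\mu_\theta$. Moreover $V_0=0$ and $\mu_0=0$. So, as Taylor series in $\theta$,
$$w_\theta(z)=w(z)+\sum_{n\ge1}\frac1{n!}\int w(z;y_1,\dots,y_n)\,\mu_\theta(dy_1)\cdots\mu_\theta(dy_n),$$
$$\mu_\theta=\sum_{k\ge1}\frac{V_\theta^k}{k!}\big(f^{(k)}(w_\theta)\nu_h+\sigma^{(k)}(w_\theta)\xi\big).$$
Given all coefficients of order less than $m$, these identities determine the coefficient of order $m$ of $V_\theta$, then that of $\mu_\theta$, and then that of $w_\theta$.

By induction, every coefficient of $w_\theta(z_0)$ or $V_\theta(z_0)$ is a finite sum of terms
$$\int A(z_0,z_1,\dots,z_n)\prod_{v\to v'}S_h(z_{v'},z_v)\prod_{v=1}^nm_v(dz_v),\qquad m_v\in\{\nu_h,\xi\},$$
in which the vertex $0$ has no outgoing edge and every other vertex has at most one. Indeed, products preserve this form. So does integrating $z_0$ against a response field. Applying $S_h$ turns $z_0$ into an integration variable and gives it its first outgoing edge.

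By the chain rule, the Taylor coefficients of $\varphi(\ell(U_\theta))$ have the same form, with no free variable. They contain additional vertices, which carry measures $\rho_{i,h}$ and have no outgoing edges.

Now take expectations. Write $\xi_y=\xi(\{y\})$ and $\nu_y=\nu_h(\{y\})$. Gaussian integration by parts gives
$$\mathbb E[A\,\xi_{y_1}\cdots\xi_{y_k}]=\sum\ \prod_{\{i,j\}\text{ paired}}\nu_{y_i}1_{y_i=y_j}\ \ \mathbb E\Big[\prod_{i\text{ unpaired}}\Big(\nu_{y_i}\frac{\partial}{\partial\xi_{y_i}}\Big)A\Big],$$
where the sum is over partial pairings of $\{1,\dots,k\}$. The derivatives of $A$ are expressions by Lemma 10(ii). Each pair merges two vertices, so every vertex now has at most two outgoing edges. All former noise vertices carry $\nu_h$. Graphs with a directed cycle contribute zero, because $S_h(z,z')=0$ unless $t'<t$. ∎

### 4.5 Dependence on $h$

Consider a function $F$ on $Z^n$ that may depend on $h_*$ but not on $h$. Call it *moderate* if there is a constant $c$, independent of $m$, such that
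$$\|F\|_{C^m}\le C_mH^{-c-2m}\quad\text{for every }m.$$

**Lemma 12.** Let $A$ be an expression evaluated at the true data, and let $P'>0$. There are an integer $D'$, independent of $h_*$, and moderate functions $F_0,\dots,F_{D'}$ such that
$$\sup\Big|\mathbb EA-\sum_{l\le D'}h^lF_l\Big|\le Ch_*^{P'}$$
for all $h$ in the window.

*Proof.* *Step 1: expansion in $s$.* If a centered Gaussian variable has variance $v$, then differentiating an expectation in $v$ amounts to applying half the second derivative in that variable. Thus
$$\partial_s\mathbb EA=\int\mathbb E\Big[\frac{\partial A}{\partial\nu(\{y\})}+\frac12\frac{\partial^2A}{\partial\xi(\{y\})^2}\Big](\nu_h-\nu_{h_*})(dy)+\sum_i\int\mathbb E\Big[\frac{\partial A}{\partial\rho_i(\{y\})}\Big](\rho_{i,h}-\rho_{i,h_*})(dy).$$
Iterating and using Lemma 10(ii), we find that $\partial_s^k\mathbb EA$ is a finite sum of terms
$$\int\mathbb EA'(\,\cdot\,,y_1,\dots,y_k)\prod_{i=1}^k(m_{i,h}-m_{i,h_*})(dy_i).$$
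Here each $m_i$ is $\nu$ or one of the $\rho_j$, and $A'$ has weight at most $\mathsf w+2k$. These derivatives extend continuously to $s\in[0,1]$.

Riemann sums satisfy $|\int F\,d(m_h-m_{h_*})|\le Ch_*\|F\|_{C^1}$. Apply this in each $y_i$, and use Lemma 10(i) and $h_*=H^7$:
$$|\partial_s^k\mathbb EA|\le Ch_*^kH^{-2(\mathsf w+3k)}=CH^{k-2\mathsf w}.$$
So a Taylor polynomial at $s=0$ of sufficiently high fixed degree approximates the value at $s=1$ within $Ch_*^{P'}$.

*Step 2: expansion in $\eta$.* At $s=0$, each of the finitely many functions $\mathbb EA'$ depends on $h$ only through $\eta=h$. Expand it at $\eta=0$. By Lemma 10(i), the coefficients are moderate. The remainder of order $n$ is $O(h^nH^{-c-2n})=O(H^{5n-c})$, which is small enough for large $n$.

*Step 3: the remaining sums.* It remains to integrate moderate functions against $m_{h_*}$ and $m_h$. Integration against $m_{h_*}$ preserves moderateness. For $m_h$, apply the Euler–Maclaurin formula in one coordinate at a time, with step $h$ or $\lambda h^2$. It gives a polynomial in $h$ whose coefficients are integrals of $F$ or endpoint values of its derivatives, and hence moderate. The error of order $n$ is at most $Ch^n\|F\|_{C^n}=O(H^{5n-c})$. Take $n$ large. ∎

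**Lemma 13.** Let $\mathcal G$ be a diagram and $F$ a moderate function. There are $D$, independent of $h_*$, and $Q\in\mathcal P_D$ such that $|\mathcal G_h(F)-Q(h)|\le Ch_*^P$ on the window.

*Proof.* Insert the definition of $S_h$ in (18). Because of the cutoff, only the spatial arguments $x-x'$, $x+x'$ and $x+x'-2$ occur. Integrate out the labels, and treat coordinates fixed by Dirac masses as constants. Suppose that $a$ time coordinates and $b$ space coordinates remain, and that there are $E$ edges. We obtain finitely many sums
$$h^{2a+b-E}\sum_{z\in\mathbb Z^{a+b}}W_h(z)\,\phi(\delta_hz).$$

The function $W_h$ is a product of one kernel factor per edge and of step factors describing the summation intervals. Their arguments are now affine. The function $\phi$ contains $F$, the cutoffs $\chi_H$ and the rescaling of time by $\lambda$. It does not depend on $h$. Extend it from the box of summation to a smooth function with fixed compact support, by an operator bounded in each $C^m$ [Se]. Then
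$$\|\phi\|_{C^D}\le C_DH^{-c-2D}.$$

By a fixed partition of unity, we may assume that $\phi$ is supported near a point $z^0$ of the closed box. The factors that are nonsingular at $z^0$ are handled as in Step 2 of Lemma 8. The singular sets of the other factors are given by equations of the following kinds:

- two coordinates are equal;
- a coordinate equals a coarse value;
- two positions sum to $0$ or $2$, which in the box forces both to be $0$ or both to be $1$.

Replacing every non-coarse coordinate of $z^0$ by zero gives another solution of these equations. This solution is a lattice point for every $N\in N_0\mathbb N$. Translating it to the origin makes the singular factors linear and independent of $h$.

The resulting family is subcritical. To see this, take a subfamily whose edges start at $n$ distinct vertices, and choose one edge from each of these vertices. Since they carry $\nu_h$, none of their coordinates is fixed. By acyclicity, the chosen time forms give a triangular matrix in the time coordinates of these vertices, with diagonal entries $\pm1$. The same holds for the space forms. Both ranks are therefore at least $n$, while the subfamily has at most $2n$ edges.

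Lemma 8, with $\epsilon=h$, now gives an element of $\mathcal P_D$ with error at most
$$Ch^{D-1/2}H^{-c-2D}\le CH^{5D-c-4}.$$
Take $D$ large. ∎

### 4.6 Conclusion

*Proof of Theorem 1.* By (16) and Lemma 11, it suffices to approximate finitely many terms $\mathcal G_h(\mathbb EA)$. A diagram with $E$ edges satisfies $|\mathcal G_h(F)|\le Ch^{-E}\sup|F|$. Lemma 12, with $P'=P+E$, therefore gives
$$\mathcal G_h(\mathbb EA)=\sum_{l\le D'}h^l\,\mathcal G_h(F_l)+O(h_*^P).$$
Apply Lemma 13 to each $F_l$, and note that $h^l\mathcal P_D\subset\mathcal P_{D+l}$. This proves (14). Lemma 9 gives the expansion, and Lemma 7 identifies its constant term. ∎

*Proof of Corollary 2.* Let $X$ act by $Xe(h)=e(h/2)$. The operator $2^kX-1$ maps $h^kp(\log h)$ to a function of the same form with a polynomial of lower degree. So the stated product annihilates the terms with $1\le k<P$ and preserves constants.

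For finite differences, one sample of each of the $P^2$ variables $\Phi_{2^iN}$ costs $O(N^3)$ operations, because each time step is a tridiagonal solve. Their variances are bounded by Lemma 7. Take $N\asymp\varepsilon^{-1/(P-1)}$ and a sufficiently large multiple of $\varepsilon^{-2}$ independent samples. The cost is $O(\varepsilon^{-2-3/(P-1)})$, and $P$ is arbitrary. ∎

## 5. Proof of Theorem 3

The small-scale variance of a numerical solution depends on the scheme; see [CW]. We show that this is the only source of an error of order $h$, and that it disappears for $\vartheta=1/2$.

**Parity.** For finite differences we can drop the labels. The nodal values solve (7) with the trapezoidal rule in space and with kernel
$$\sum_{l}\sum_\pm\pm G_h^0(t-t',x\mp x'+2l).$$
Section 4 applies unchanged to this form.

Now $\tilde g_\eta$ and $L_\eta$ are polynomials in $\eta^2$, and (6) does not involve $\eta$. The Euler–Maclaurin expansions contain only even powers of $h$, since we use the trapezoidal rule in space and $\tau=\lambda h^2$. So Lemma 12 yields polynomials in $h^2$. Nonsingular kernel factors also expand in even powers. It therefore suffices to show that the families arising in Lemma 13, and their subfamilies, have no term with $k=1$ in (11).

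**Reduction to one sum.** Follow the induction in Lemma 8. Steps 1 and 2 create no term with $k=1$. In Step 3, the only new power is $\epsilon^{\omega+\beta}$ in (13). So we need only check $T_\epsilon\chi$ when $\omega=1$. Since $\omega\ge\max(a,b)$, there are two cases.

If $(a,b,E)=(0,1,0)$, the family is a single spatial step factor, with value $1/2$ at its jump. Then $T_\epsilon\chi$ is a trapezoidal sum and has no term of order $\epsilon$.

If $(a,b,E)=(1,1,2)$, the two edges start at the same vertex $v$. Their time forms agree, and their space forms agree up to sign. Since $G^0$ is even in $j$, their product is $G^0(n,j)^2$ in the reduced coordinates. Any step factor in this family must concern a coordinate of $v$, and the corresponding coordinate of the edges' endpoints must be fixed.

There is no spatial step factor of this kind. It would be singular only at $x_v\in\{0,1\}$, whereas fixed positions lie in $(0,1)$. A temporal step factor is constant on $\{n\ge1\}$, which contains the support of $G^0$. So it remains to consider
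$$\epsilon\sum_{n,j}G^0(n,j)^2\chi_1(\epsilon^2n)\chi_1(\epsilon j),$$
where $\chi_1\in C_c^\infty(\mathbb R)$ equals one near zero.

**The cancellation.** Replacing $\chi_1(\epsilon j)$ by $1$ changes this sum by a constant plus $O(\epsilon^2)$. Indeed, by (5) and $\Gamma^0_1=0$, the difference is a Riemann sum of a Schwartz function, up to $O(\epsilon^2)$.

With $\kappa=(2\vartheta-1)\lambda$ we have $M^2(1-r^2)=\lambda d(2+\kappa d)$. For $\vartheta=1/2$, Parseval's identity therefore gives
$$\Sigma_m:=\sum_{n\le m}\sum_jG^0(n,j)^2=\frac1{4\pi\lambda}\int_{-\pi}^\pi\frac{1-r(k)^{2m}}{d(k)}\,dk.$$
Write $1/d=k^{-2}+(1/d-k^{-2})$. The second summand is bounded, and
$$\int_{-\pi}^\pi\Big(\frac1{d(k)}-\frac1{k^2}\Big)dk=\frac2\pi.$$
Also $|r^{2m}-e^{-2\lambda mk^2}|\le Cmk^4e^{-cmk^2}$ on $[-\pi,\pi]$, so
$$\int_{-\pi}^\pi\frac{1-r^{2m}}{k^2}\,dk=\int_{\mathbb R}\frac{1-e^{-2\lambda mk^2}}{k^2}\,dk-\frac2\pi+o(1).$$
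The two constants cancel. Hence $\Sigma_m=c_0\sqrt m+o(1)$ for some constant $c_0$. Summation by parts gives
$$\epsilon\sum_m\Sigma_m\big(\chi_1(\epsilon^2m)-\chi_1(\epsilon^2(m+1))\big)=-c_0\int_0^\infty\sqrt t\,\chi_1'(t)\,dt+o(\epsilon).$$
So there is no term with $k=1$. The approximants in (14) can thus be chosen without such terms, and $p_1=0$.

**Other values of $\vartheta$.** Take $f=0$, $\sigma=1$, $u_0=0$ and $\Phi(u)=\|u(T)\|_{L^2}^2$. Diagonalizing the scheme gives
$$\mathbb E\Phi_N=h^2\sum_{l=1}^{N-1}\Big[(1-r^{2T/\tau})\Big(\frac1{2d}-\frac\kappa{2(2+\kappa d)}\Big)\Big](\pi lh),$$
while
$$\mathbb E\Phi(u)=\frac1{12}-\sum_{l\ge1}\frac{e^{-2\pi^2l^2T}}{2\pi^2l^2}.$$
We have $\sum_{l<N}1/d(\pi l/N)=(N^2-1)/6$. The terms containing $r^{2T/\tau}$ reproduce the exponential series up to $O(h^2)$. What remains is $h$ times a Riemann sum, which gives
$$\mathbb E\Phi_N-\mathbb E\Phi(u)=-\frac{\kappa}{4\sqrt{1+2\kappa}}\,h+O(h^2).$$
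Here $1+2\kappa>0$ by (3). The coefficient vanishes only for $\vartheta=1/2$. ∎

## 6. Proof of Theorem 4

**Uniform smoothness of the laws.** We first prove that, for each multi-index $\beta$ and all large $N$,

$$|\mathbb E\,\partial^\beta\varphi(X_N)|\le C_\beta\|\varphi\|_\infty\qquad(\varphi\in C_b^\infty). \tag{19}$$

By Malliavin integration by parts [N, Section 2.1], this inequality holds with a constant controlled by finitely many Malliavin–Sobolev norms of $X_N$ and negative moments of the smallest eigenvalue $\Lambda_N$ of its Malliavin matrix. We bound these uniformly in $N$, adapting the usual argument for (1) [BP].

The Malliavin derivative satisfies
$$\mathcal DU(z)=K_h(z,\cdot)\sigma(U(\cdot))+K_h\big(f'(U)\mathcal DU\,\nu_h+\sigma'(U)\mathcal DU\,\xi\big)(z).$$
The derivative $\mathcal D^kU$ satisfies the same linear equation with a different source. That source consists of terms $K_h(z,y)\mathcal D^{k-1}[\sigma(U(y))]$ and of $K_h$ applied to products of lower derivatives. Minkowski's inequality and Lemma 6(a),(b), with $h_*=h$, bound all Sobolev norms by induction.

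For $\delta\ge\tau$, let $\mathcal H_\delta=L^2(1_{t\ge T-\delta}\,\nu_h)$. By (10) and Lemma 6(b), $\mathcal DU(z)$ is $O(\delta^{1/4})$ in $L^p(\Omega;\mathcal H_\delta)$. It vanishes in $\mathcal H_\delta$ unless $t>T-\delta$. By Lemma 6(a), the second term in its equation is therefore $O(\delta^{1/2})$ in the same space. This term is zero when $\delta=\tau$.

Let $z_i=(T,y_i,0)$. The image terms in $K_h(z_i,\cdot)$ are bounded. The direct term is bounded outside any fixed neighborhood of $y_i$. By Parseval's identity, the squared $\mathcal H_\delta$ norm of the direct term equals, up to $O(\delta)$,
$$\frac{\lambda h}{2\pi}\sum_{1\le n\le\delta/\tau}\int_{-\pi}^\pi(1-\gamma d)\,\frac{r^{2n-2}}{M^2}\,dk\ \ge\ c\sqrt\delta .$$
Since the $y_i$ are distinct and $\inf|\sigma|>0$, there is $\delta_0>0$ such that, for $\tau\le\delta\le\delta_0$,
$$\Lambda_N^{1/2}\ge c\delta^{1/4}-Y_\delta,\qquad\|Y_\delta\|_{L^p}\le C\delta^{1/2},\qquad Y_\tau=0.$$
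It follows that
$$\mathbb P\big(\Lambda_N^{1/2}<\tfrac c2\delta^{1/4}\big)\le C_p\delta^{p/4}\quad\text{for all }\delta\le\delta_0,$$
the probability being zero when $\delta\le\tau$. This bounds all negative moments and proves (19).

By Lemma 7, (19) also holds for $X$. Thus $X_N$ and $X$ have densities whose derivatives of each order are uniformly bounded in $L^1$.

**Removing the smoothness of $\varphi$.** Fix $P$. On the Fréchet space $C_b^\infty(\mathbb R^I)$, consider the continuous seminorms
$$\varphi\mapsto h_i^{-P-1}\inf_{Q\in\mathcal P_{P+1}}\ \max_{h\in\mathcal W_i}|\mathbb E\varphi(X_N)-Q(h)|.$$
By Theorem 1 they are pointwise bounded in $i$. By the Banach–Steinhaus theorem they are all bounded by $C\|\varphi\|_{C^n}$, for some $n\ge1$.

Let $\varphi$ be bounded and Borel. Let $\varphi_\epsilon$ be its convolution at scale $\epsilon$ with a Schwartz function of integral one whose higher moments all vanish. Then $\|\varphi_\epsilon\|_{C^n}\le C\epsilon^{-n}\|\varphi\|_\infty$. The density bounds give, for every $m$,
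$$|\mathbb E\varphi_\epsilon(X_N)-\mathbb E\varphi(X_N)|\le C_m\epsilon^m\|\varphi\|_\infty,$$
and the same holds for $X$. In particular $\mathbb E\varphi(X_N)\to\mathbb E\varphi(X)$.

On $\mathcal W_i$, choose $\epsilon=h_i^{1/n}$ and $m=nP$. Then (14) holds for $\mathbb E\varphi(X_N)$ with constant $C\|\varphi\|_\infty$. Lemma 9 gives the expansion with the asserted bounds, and Corollary 2 follows as before. For the Crank–Nicolson scheme, run the same argument with the terms $k=1$ removed from $\mathcal P_{P+1}$. ∎
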